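\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Short proofs of embedding theorems]{Short proofs of the topological
embedding theorems for $\N^\N$ and $I_\N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bardyla, Elliott, Mitchell and P\'eresse proved that every Clifford
subsemigroup of $\N^\N$ is ditopological. They also characterised, within
several classes, the Clifford semigroups that embed topologically into
$\N^\N$ or into the symmetric inverse monoid $I_\N$. We give a short,
self-contained proof that treats both monoids at once, under slightly weaker
hypotheses. Continuity of inversion follows from a single formula, and the
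embedding is built from stabilisers of finite sets. We also give direct
proofs of their theorems on commutative semigroups, compact semigroups and
groups.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{topological semigroup} has a jointly continuous multiplication. We
assume no separation axiom and no continuity of inversion. An
\emph{embedding} is a homomorphism that is a homeomorphism onto its image.
Transformations act on the right. The monoid $\N^\N$ carries the pointwise
topology. The monoid $I_\N$ of injective partial maps of $\N$ carries the
topology generated by the sets
\[
 \{s: ns=m\},\qquad \{s: ns\text{ is undefined}\},\qquad
 \{s:n\notin\im s\}\qquad(n,m\in\N).
\]

A \emph{Clifford semigroup} is an inverse semigroup $S$ in which
$ss^{-1}=s^{-1}s$. Its idempotents are central and form a semilattice $E$,
ordered by $e\le f\iff ef=e$. The map $\pi(s)=ss^{-1}$ is a homomorphism
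$S\to E$, and its fibres $H_e=\pi^{-1}(e)$ are the maximal subgroups of $S$
\cite[\S4.2]{Howie}.

Following \cite{BP}, a Clifford topological semigroup $S$ is
\emph{ditopological} if inversion is continuous and, for every $x\in S$ and
every neighbourhood $O$ of $x$, there are open neighbourhoods $U$ of $x$ in
$S$ and $W$ of $\pi(x)$ in $E$ such that, for all $e\in E$ and $s\in S$,
\begin{equation}\tag{D}\label{D}
 e\in W,\quad \pi(s)\in W,\quad es\in U\quad\Longrightarrow\quad s\in O.
\end{equation}
We call $E$ a \emph{$U$-semilattice} if, whenever $W\subseteq E$ is open and
$f\in W$, some neighbourhood of $f$ has a lower bound in $W$. It is a
\emph{$U_2$-semilattice} if that neighbourhood can always be taken to be the
complement of a clopen ideal.

We prove the following three theorems. In the last two, $M$ is either
$\N^\N$ or $I_\N$.

\begin{theorem}\label{A}
Every Clifford subsemigroup of $\N^\N$ is ditopological.
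\end{theorem}

\begin{theorem}\label{B}
Let $S$ be a Clifford topological semigroup such that $E$ is a
$U$-semilattice. Then $S$ embeds in $M$ if and only if $S$ is ditopological
and $E$ and all the groups $H_e$ embed in $M$.
\end{theorem}

\begin{theorem}\label{C}
A countable Polish Clifford semigroup $S$ embeds in $M$ if and only if $S$
is ditopological and $E$ embeds in $M$.
\end{theorem}

\subsection*{Previous work}
These are the central results of Bardyla, Elliott, Mitchell and P\'eresse
\cite{BEMP}, whose numbering we take from the second arXiv version.
Theorem~\ref{A} is their Theorem~2.8, and Theorem~\ref{C} is their
Theorems~2.7 and~2.9. Theorem~\ref{B} contains their Theorems~2.11
and~2.12, and so their metrizability criteria (Corollary~2.13). Their
versions of Theorem~\ref{B} also list the condition that $S$ is Hausdorff,
and for $M=\N^\N$ they assume that $E$ is a $U_2$-semilattice.

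The proof in \cite{BEMP} is the only earlier one that we know. It relies on
the right congruence criterion of \cite[Theorem~5.5]{EJMMMP} and on the
theorem of Banakh and Pastukhova \cite[Theorem~3.2]{BP} on embeddings into
products of cones over groups. The latter extends work of Hryniv
\cite{Hryniv} on the compact case.

\subsection*{What is new}
We use no result of these papers. The proof is simpler in four places.
\begin{enumerate}
\item Continuity of inversion is proved in \cite[Proposition~3.17]{BEMP} by
a long computation with neighbourhoods, based on a structure lemma for
subgroups of $\N^\N$. Here it is the single formula~\eqref{inv}.

\item The embeddings in \cite{BEMP} pass through $U_2$-semilattices,
$U$-dense sets, the Cantor semilattice and the Banakh--Pastukhova theorem.
We use the stabilisers of finite sets in the given action of $E$. They are
automatically clopen filters, and there are only countably many of them.

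\item One argument serves both monoids. The detour through weakly
ditopological semigroups \cite[3.11--3.13]{BEMP} is not needed.

\item The transfinite induction on Cantor--Bendixson rank in
\cite[Lemma~3.19]{BEMP} is replaced by the choice of one isolated point.
\end{enumerate}
Some ideas are borrowed, and we prove them where they are used. The
truncated translations $s\mapsto es$, and the way \eqref{D} is applied to
them, come from \cite[\S3]{BP}. The observation that an idempotent isolated
in its lower cone has an open upper cone is also in \cite{BP}. The sink
point in Section~\ref{setup} is used in \cite[Proposition~3.9]{BEMP}, and
our check of \eqref{D} is a pointwise form of
\cite[Proposition~3.18]{BEMP}.

Sections~\ref{secA}--\ref{secC} prove Theorems~\ref{A}--\ref{C}.
Section~\ref{rest} proves the other five theorems stated in
\cite[\S2]{BEMP}. Section~\ref{examples} recovers the negative answer to
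\cite[Question~5.6]{EJMMMP}, and shows that the hypothesis on $E$ in
Theorem~\ref{B} cannot be dropped.

\section{Proof of Theorem~\ref{A}}\label{secA}

Let $S\subseteq\N^\N$ be a Clifford semigroup. For $s\in S$ and $n,m\in\N$,
\begin{equation}\label{inv}
 ns^{-1}=m\quad\Longleftrightarrow\quad
 as=m\ \text{ and }\ as^3=ns\ \text{ for some }a\in\N.
\end{equation}
For $\Rightarrow$, take $a=ns^{-2}$. For $\Leftarrow$, compute
$ns^{-1}=(ns)s^{-2}=(as^3)s^{-2}=as=m$. For each fixed $a$, the two equations
on the right define an open set of elements $s$. So $\{s\in S:ns^{-1}=m\}$
is open, and inversion is continuous.

Now let $O$ be a neighbourhood of $x\in S$. Choose a finite $B\subseteq\N$
such that $U=\{s\in S:s|_B=x|_B\}$ lies in $O$, and put
$W=\{e\in E:e|_B=\pi(x)|_B\}$. If $e,\pi(s)\in W$ and $es\in U$, then
\[
 bs=b\,\pi(s)\,s=bes=bx\qquad\text{for all }b\in B.
\]
Thus $s\in U\subseteq O$, which proves \eqref{D}.\qed

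\medskip
Formula \eqref{inv} uses only that $s$ lies in a group. So the group inverse
is continuous on the union of all subgroups of $\N^\N$.

\section{Two remarks on partial maps}\label{setup}

Regard a partial map of $\N$ as a self-map of $\N_*=\N\cup\{*\}$ that fixes
$*$, where $ns=*$ means that $ns$ is undefined. Let $P$ be the monoid of all
these maps, with the pointwise topology. Let $J\subseteq P$ be the submonoid
of injective partial maps, with the subspace topology. Both contain the
empty map $0$, which is a two-sided zero.

\medskip\noindent
\textbf{(R1)} \emph{The monoids $\N^\N$ and $P$ embed in each other. A
Clifford topological semigroup embeds in $I_\N$ if and only if it embeds in
$J$.}

Indeed, $\N^\N\subseteq P\subseteq\N_*^{\N_*}\cong\N^\N$. The subbases of
$I_\N$ and $J$ differ only by the sets $\{s:n\notin\im s\}$. In a Clifford
subsemigroup the image of each element equals its domain, so there these
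sets add nothing.

\medskip
A family of maps on $S$ \emph{generates the topology} if the topology of $S$
is the coarsest one that makes them all continuous.

\medskip\noindent
\textbf{(R2)} \emph{Let $M$ be $\N^\N$, $I_\N$, $P$ or $J$. If $S$ is $T_0$
and countably many homomorphisms $h_i\colon S\to M$ generate its topology,
then $S$ embeds in $M$.}

Indeed, the $h_i$ separate points because $S$ is $T_0$, so together they
embed $S$ in $M^\N$. To embed $M^\N$ in $M$, let $(s_i)_{i\in\N}$ act on
$\N\times\N\cong\N$ by $(i,n)\mapsto(i,ns_i)$ whenever $ns_i$ is defined.

\section{Proof of Theorem~\ref{B}}\label{secB}

If $S$ embeds in $M$, then so do $E$ and every $H_e$. Also $S$ embeds in
$\N^\N$ by (R1), so it is ditopological by Theorem~\ref{A}.

For the converse, (R1) lets us replace $M$ by $P$ or $J$. Identify $E$ with
a subsemigroup of $M$, and fix embeddings $\theta_e\colon H_e\to M$. Since
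inversion is continuous, $\pi\colon S\to E\subseteq M$ is a continuous
homomorphism. Its image and its fibres are Hausdorff, so $S$ is $T_0$. By
(R2), it suffices to find countably many homomorphisms $S\to M$ that
generate the topology.

\medskip\noindent
\emph{Step 1: the homomorphisms.} For a finite set $A\subseteq\N_*$,
consider the clopen set
\[
 F_A=\{f\in E: af=a\text{ for all }a\in A\}.
\]
If $f,g\in E$ and $afg=a$, then $af=afgf=afg=a$, and likewise $ag=a$. Hence
\begin{equation}\label{filter}
 fg\in F_A\quad\Longleftrightarrow\quad f\in F_A\text{ and }g\in F_A.
\end{equation}
Fix a countable base $\mathcal B$ of $E$. Call a pair $(A,W)$ with
$W\in\mathcal B$ \emph{good} if $W$ contains a lower bound of $F_A$. For
each good pair choose one such lower bound $e$, and define
$h_{A,W}\colon S\to M$ by
\[
 h_{A,W}(s)=
 \begin{cases}
  \theta_e(es)&\text{if }\pi(s)\in F_A,\\
  0&\text{otherwise.}
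 \end{cases}
\]
In the first case $\pi(es)=e\pi(s)=e$, so $es\in H_e$ and the definition
makes sense. The map is continuous because $\pi^{-1}(F_A)$ is clopen. It is
a homomorphism by \eqref{filter} and the identity $est=(es)(et)$. There are
only countably many good pairs.

\medskip\noindent
\emph{Step 2: if $f\in W\in\mathcal B$, then $f\in F_A$ for some good pair
$(A,W)$.} Since $E$ is a $U$-semilattice, there are $d\in W$ and a finite
$B\subseteq\N_*$ such that $d$ lies below every element of $E$ that agrees
with $f$ on $B$. Put $A=Bf$. Then $f\in F_A$ because $f$ is idempotent. If
$g\in F_A$, then $fg$ agrees with $f$ on $B$, so $d\le fg\le g$. Thus
$(A,W)$ is good.

\medskip\noindent
\emph{Step 3: $\pi$ and the maps $h_{A,W}$ generate the topology.} Let $O$
be a neighbourhood of $x\in S$, and take $U$ and $W$ as in \eqref{D}.
Shrinking $W$ preserves \eqref{D}. Since $\pi(x)x=x\in U$, we may therefore
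assume that $W\in\mathcal B$ and $Wx\subseteq U$. By Step~2 there is a good
pair $(A,W)$ with $\pi(x)\in F_A$. Let $e\in W$ be its chosen lower bound,
and take an open $U'\subseteq M$ with $\theta_e^{-1}(U')=U\cap H_e$. Then
\[
 \pi^{-1}(W\cap F_A)\cap h_{A,W}^{-1}(U')
 =\{s\in S:\pi(s)\in W\cap F_A,\ es\in U\}.
\]
This set is open in the topology generated by our maps. It contains $x$
because $ex\in Wx\subseteq U$, and it lies in $O$ by \eqref{D}.\qed

\section{Proof of Theorem~\ref{C}}\label{secC}

Necessity follows from (R1) and Theorem~\ref{A}, as before. For sufficiency
we check the remaining hypotheses of Theorem~\ref{B}. A nonempty
intersection of an open and a closed subset of $S$ is countable and Polish,
so it has an isolated point by Baire's theorem.

Each $H_e=\pi^{-1}(e)$ is closed, so it has an isolated point. Its
translations are homeomorphisms, so it is discrete. Identify the countable
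set $H_e$ with a subset of $\N$. Let $H_e$ act on this subset by right
translation, fixing all other points. This embeds $H_e$ in $M$: the image is
discrete because a translation is determined by its value at $e$.

Next, $E$ is closed in $S$. Let $W\subseteq E$ be open, let $f\in W$, and
consider the closed set $L=\{g\in E:g\le f\}$. Choose an isolated point $e$
of $W\cap L$. Then $\{e\}$ is open in $L$. Its preimage under the continuous
map $E\to L$, $g\mapsto eg$, is $\{g\in E:e\le g\}$. This is an open
neighbourhood of $f$ with lower bound $e\in W$. So $E$ is a $U$-semilattice,
and Theorem~\ref{B} applies.\qed

\section{Commutative semigroups, compact semigroups and groups}\label{rest}

This section depends only on Section~\ref{setup}. We include it to cover all
the theorems of \cite[\S2]{BEMP}, and we claim no novelty for its methods.

\begin{theorem}[{\cite[Theorems 2.1 and 2.2]{BEMP}}]
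A commutative topological semigroup $S$ embeds in $\N^\N$ if and only if it
embeds in a countable product of countable discrete semigroups. If $S$ is
also inverse, then it embeds in $I_\N$ if and only if it embeds in a
countable product of discrete semigroups $G_n^0$, each a countable group
with a zero adjoined.
\end{theorem}

\begin{proof}
A countable semigroup $T$ acts by right translation on $T\sqcup\{1\}$. For a
countable group $G$, the semigroup $G^0$ acts on $G$ by the right
translations and the empty map. In both cases an element is determined by
its value at $1$. So the discrete semigroups $T$ and $G^0$ embed in $\N^\N$
and $I_\N$ respectively, and (R2) gives both ``if'' statements.

Conversely, by (R1) we may assume that $S\subseteq P$. For $n\in\N$, let
$r_n(s)$ be the restriction of $s$ to the invariant set $\{n,*\}\cup nS$.
Since $(nt)s=(ns)t$ for all $t\in S$, we have $r_n(s)=r_n(s')$ if and only
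if $ns=ns'$. So the semigroups $r_n(S)$ are countable. If we make them
discrete, then $(r_n)_{n\in\N}$ embeds $S$ in their product.

Suppose in addition that $S\subseteq J$ is inverse. If $ns=*$, then $r_n(s)$
is the zero map. Otherwise $nss^{-1}=n$, so $r_n(ss^{-1})$ is the identity
and $r_n(s)$ is a permutation with inverse $r_n(s^{-1})$. Hence
$r_n(S)\subseteq G_n^0$, where $G_n$ is the countable group generated by
these permutations.
\end{proof}

The spaces $\N^\N$ and $I_\N$ are zero-dimensional, separable and
metrizable, and both contain a Cantor set. So they have the same subspaces
up to homeomorphism, and either may be used in condition (i) below.

\begin{theorem}[{\cite[Theorems 2.3 and 2.4]{BEMP}}]
For a compact topological semigroup $S$, the following are equivalent:
\textup{(i)} $S$ is homeomorphic to a subspace of $\N^\N$;
\textup{(ii)} $S$ embeds in $\N^\N$;
\textup{(iii)} $S$ is metrizable and totally disconnected.
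If $S$ is inverse, they are also equivalent to:
\textup{(iv)} $S$ embeds in $I_\N$.
\end{theorem}

The proof in \cite{BEMP} quotes Numakura's theorem \cite{Numakura}. We use
the action on clopen sets given by Stone duality, as Megrelishvili and
Shlossberg do in \cite{MS}.

\begin{proof}
Clearly (ii)$\Rightarrow$(i)$\Rightarrow$(iii) and (iv)$\Rightarrow$(iii).
Assume (iii), and let $K$ be $S$ with an isolated identity $1$ adjoined.
Since $K$ is compact, metrizable and totally disconnected, its clopen sets
form a countable base $\mathcal C$. The formula
\[
 C\cdot s=\{k\in K:sk\in C\}
\]
defines a right action of $S$ on $\mathcal C$. Each map $s\mapsto C\cdot s$
is locally constant, by the tube lemma applied to the clopen set
$\{(s,k):sk\in C\}$ and to its complement. These maps generate the topology,
because $s\in C$ if and only if $1\in C\cdot s$. So $S$ embeds in
$\mathcal C^{\mathcal C}$, which gives (ii).

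By compactness, each invariant set $\{C\}\cup C\cdot S$ is finite.
Restricting the action to these sets gives countably many homomorphisms onto
finite discrete semigroups, and they generate the topology. If $S$ is
inverse, then so are its homomorphic images. Every finite inverse semigroup
embeds in $I_\N$ by the Wagner--Preston theorem (see \cite[\S5.1]{Howie} for
both facts). Now (R2) gives (iv).
\end{proof}

\begin{theorem}[{\cite[Theorem 2.5]{BEMP}}]
For a Hausdorff topological group $G$, the following are equivalent:
\textup{(i)} $G$ embeds in $\Sym(\N)$;
\textup{(ii)} $G$ embeds in $I_\N$;
\textup{(iii)} $G$ embeds in $\N^\N$;
\textup{(iv)} $G$ is second countable and its open subgroups form a
neighbourhood base at the identity.
\end{theorem}

\begin{proof}
Since $\Sym(\N)\subseteq J\subseteq P$, (R1) gives
(i)$\Rightarrow$(ii)$\Rightarrow$(iii).

Let $G\subseteq\N^\N$ have identity $e$. Then $G$ is second countable, and
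the open sets $\{g\in G:g|_B=e|_B\}$, for finite $B$, form a base at $e$.
They are subgroups, because $bg=bh$ implies $bgh^{-1}=be$. So (iii) implies
(iv).

Assume (iv), and let $(K_i)_{i\in\N}$ be a base at the identity consisting
of open subgroups. Each $K_i$ has countably many cosets, since these are
disjoint open sets. Let $G$ act on the disjoint union of the right coset
spaces. The sets $\{g:K_iag=K_ib\}=a^{-1}K_ib$ are open and form a base of
$G$. So this action is an embedding, which gives (i).
\end{proof}

\section{Two examples}\label{examples}

\begin{example}
The multiplicative semigroup $\{0\}\cup\{2^n:n\in\mathbb Z\}$ is closed in
$\mathbb R$, so it is countable and Polish. It is Clifford, and its
inversion is discontinuous at $0$. By Theorem~\ref{A} it does not embed in
$\N^\N$. Thus not every countable Polish semigroup embeds in $\N^\N$, which
is the answer given in \cite{BEMP} to \cite[Question~5.6]{EJMMMP}. This
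semigroup is also covered by \cite[Proposition~4.8]{BEMP}.
\end{example}

\begin{example}
The hypothesis that $E$ is a $U$-semilattice cannot be dropped from
Theorem~\ref{B}, and ``Polish'' cannot be weakened to ``metrizable'' in
Theorem~\ref{C}.

Let $\Lambda$ be the semilattice of finite sets of positive integers under
union, viewed as a subspace of $2^\N$. For $A\in\Lambda$, let
$G_A\le(\mathbb R,+)$ be the cyclic group generated by $\{1/n:n\in A\}$. Put
\[
 S=\{(A,q):A\in\Lambda,\ q\in G_A\}\subseteq\Lambda\times\mathbb R.
\]
This is a countable metrizable Clifford semigroup with continuous inversion.
For a basic open set $O=(V\times Q)\cap S$, condition \eqref{D} holds with
$U=O$ and $W=V\times\{0\}$. So $S$ is ditopological. Its maximal subgroups
are countable and discrete, and $E\cong\Lambda$ embeds in $J$ by
$A\mapsto\mathrm{id}_{\N\setminus A}$. Hence $E$ and all the $H_e$ embed in
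both $\N^\N$ and $I_\N$.

Every idempotent $e\in\N^\N$ has a neighbourhood base of subsemigroups,
namely the sets of maps that agree with $e$ on $B\cup Be$, for finite $B$.
But every neighbourhood of $(\emptyset,0)$ in $S$ contains some
$(\{n\},1/n)$, whose $n$th power is $(\{n\},1)$. So no neighbourhood of
$(\emptyset,0)$ inside $\Lambda\times(-1,1)$ is a subsemigroup. Therefore
$S$ does not embed in $\N^\N$, and by (R1) it does not embed in $I_\N$.
\end{example}

\end{document}
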